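\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tf}{\mathfrak t}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\bg}{\mathbf g}

\begin{document}
\title[Ancient solutions on torus bundles]{Classification and Existence of Ancient Ricci Flow Solutions on Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connection-type ancient solutions of the Ricci flow on the torus bundles over products of Fano K\"ahler-Einstein manifolds considered by Lu and Wang. They are parametrized by a positive semi-definite matrix, prescribed in the infinite past, and a boundary point of an orthant, prescribed at the singular time. These data determine the backwards and forward limits. In particular, the noncollapsed family of Lu and Wang exists in every rank, and the Wang-Ziller Einstein metric is unique in its class. We also remove the hypotheses on the base and on the Euler classes from their collapsed existence theorem: every principal torus bundle over a closed shrinking Ricci soliton carries continuous families of collapsed ancient solutions of type I.
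\end{abstract}

\maketitle

\section{\bf Introduction}

A solution of the Ricci flow on a closed manifold is ancient if it is defined for all sufficiently negative times $t$. Throughout we use the backwards time $\tau=-t$. Closed ancient solutions have been classified on surfaces \cite{DHS12} and, in the noncollapsed case, on $S^3$ \cite{BDS21}. In higher dimensions they are far more plentiful. Solutions emanating from a closed shrinking soliton on the same manifold were constructed by Kr\"oncke \cite{Kr15}, and have been parametrized near the soliton, to a large extent, by Choi and Lai \cite{CL25} and by Li \cite{Li26}.

Collapsed solutions are less well understood. Bakas, Kong, and Ni \cite{BKN12} found examples on circle bundles over a Fano KE (K\"ahler-Einstein) manifold, and Lu and Wang \cite{LW17} extended them to torus bundles over products of such manifolds. Later progress has concerned homogeneous spaces. There, ancient solutions are of type I by B\"ohm, Lafuente, and Simon \cite{BLS19}. Pediconi and Sbiti \cite{PS22} produced collapsed solutions from any invariant Einstein metric on the quotient by a maximal torus of the gauge group. Symmetries and subsequential limits of collapsed homogeneous solutions are studied in \cite{KPS25} and \cite{KP26}.

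We first work in the setting of \cite{LW17}. Let $P_Q$ be the principal $T^r$-bundle over a product $M_1\times\dots\times M_m$ of Fano KE manifolds $(M_i,g_i)$ defined by an integer $r\times m$ matrix $Q$ of rank $r\ge1$ (see \S2). A connection-type metric on $P_Q$ is given by a flat fibre metric $H$ and by scalings $b=(b_1,\dots,b_m)$ of the $g_i$. Wang and Ziller \cite{WZ90} found an Einstein metric of this type on each $P_Q$. The main theorem of \cite{LW17} provides an $(m+r(r+1)/2-1)$-parameter family of ancient solutions collapsing to the base and, for $r=1$, an $(m-1)$-parameter noncollapsed family emanating from the Einstein metric. For $r>1$, C.~Wang and Y.~K.~Wang \cite{WW18} showed that the Einstein metric has coindex at least $m-r$, and noted that it is not explicit enough for the construction of \cite{LW17}.

We determine all the ancient solutions in this class. Let $\Sc$ be the closed cone of positive semi-definite symmetric $r\times r$ matrices.

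\vskip .3cm
\noindent{\bf Main Theorem A.} {\em For every $K\in\Sc$ and $c\in\partial[0,\infty)^m$ there is exactly one connection-type ancient solution $g_{K,c}(\tau)$, $\tau\in(0,\infty)$, on $P_Q$ with
\[
\lim_{\tau\to\infty}H(\tau)^{-1}=K,\qquad \lim_{\tau\to0}b(\tau)=c .
\]
It depends continuously on $(K,c)$. Up to time translation, every maximal connection-type ancient solution is one of these. Moreover:

\noindent$($a$)$ $g_{K,c}$ has positive Ricci curvature and is of type I at both ends. It is $\kappa$-noncollapsed for some $\kappa>0$ if and only if $K=0$.

\noindent$($b$)$ As $\tau\to\infty$, $\tau^{-1}g_{K,c}(\tau)$ converges to the quotient of $P_Q$ by the closure of $\exp(\im K)$. If $\im K$ is a rational subspace, the limit metric is the Wang-Ziller metric of this quotient bundle.

\noindent$($c$)$ As $\tau\to0$, $\tau^{-1}g_{K,c}(\tau)$ converges to $P_\theta\times\R^{\dim P_Q-\dim P_\theta}$. Here $\theta=\{i:c_i=0\}$, and $P_\theta\to\prod_{i\in\theta}M_i$ is the bundle defined by the corresponding columns of $Q$, with its Wang-Ziller metric.}
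\vskip .3cm

The solutions with $K$ of rank $j$ form a family with $m-1+jr-j(j-1)/2$ parameters. The first family of \cite{LW17} lies in the stratum $j=r$. The stratum $j=0$ extends their second family to every $r$, and the intermediate strata consist of partially collapsing solutions. The case $(K,c)=(0,0)$ shows that the connection-type Einstein metric is unique up to scale. Part (c) confirms, for all $m$ and $r$, the picture proposed for $m=3$, $r=1$ in \cite[\S3.5]{LW17}. When $\im K$ is irrational we obtain homogeneous ancient solutions whose collapsing torus is not closed, in contrast with the examples surveyed in \cite{KPS25}. Their Gromov-Hausdorff limits need not be Einstein (Remark \ref{irr}).

Our second result shows that collapsed solutions require no K\"ahler condition, product structure or symmetry of the base, and no condition on the Euler classes. Let $(B,\bar g,f)$ be a closed shrinking soliton, normalized by $\Rc+\nabla^2f=\frac12\bar g$. Any Einstein manifold of positive scalar curvature is an example, after scaling. Let $d\geq 1$ be the number of positive eigenvalues, with multiplicity, of $\Delta_f+2\Rm$ on the symmetric $2$-tensors with $\dv_f=0$.

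\vskip .3cm
\noindent{\bf Main Theorem B.} {\em Every principal $T^r$-bundle $P\to B$, $r\ge1$, carries a $(d+r(r+1)/2)$-parameter family of collapsed ancient solutions of type I whose time-rescaled backwards limit is $(B,\bar g)$. The fibres converge to a flat torus whose metric can be prescribed arbitrarily. If $\bar g$ is Einstein and $b_1(P)=0$, the solutions have positive Ricci curvature for large $\tau$.}
\vskip .3cm

Unlike the counts above, this one includes time translation. If $B$ is Fano KE then $d\ge b_2(B)$. So on $P_Q$ we recover the number of parameters in \cite{LW17}, and exceed it as soon as some $b_2(M_i)>1$. Theorem \ref{general} below is more general still: it allows orbifold bases and irrational collapsing directions. Theorem B is an existence theorem only, and we do not classify ancient solutions outside the connection-type class.

Theorem A rests on a maximum principle for the logarithms of the integrals $\int_\tau^\infty b_i^{-2}$. It compares any two ancient solutions with the same data $(K,c)$. This one principle gives uniqueness, then existence by invariance of domain, and finally both limits, without any explicit knowledge of the Einstein metrics. For Theorem B we regard the collapsed soliton as a fixed point of a rescaled flow, as \cite{LW17} and \cite{PS22} do for ODEs. We then apply the weighted contraction method, used for ancient flows in \cite{CM22}, to Lott's dimensionally reduced equations \cite{Lo10}.

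In \S2 we recall the flow equations on $P_Q$. The classification is proved in \S3, and parts (a)--(c) in \S4. Theorem B is proved in \S5, using a linear estimate given in the appendix.

\section{\bf Ricci flow equations for connection-type metrics}

Let $(M_i,g_i,\omega_i)$ be Fano KE manifolds of complex dimension $n_i\ge1$, with $\Rc(g_i)=p_ig_i$, $p_i>0$, and $[\omega_i]/2\pi$ integral. Let $T^r=\R^r/2\pi\Z^r$, and let $Q_1,\dots,Q_m\in\Z^r$ be the columns of $Q$. Zero columns are allowed. The bundle $P_Q$ carries a connection $\sigma$ with curvature $F=d\sigma=\sum_iQ_i\omega_i$. A {\bf connection-type metric} is one of the form
\begin{equation}\label{ansatz}
g=\langle H\sigma,\sigma\rangle+\sum_i b_ig_i ,
\end{equation}
where $H$ is a positive definite matrix and $b_i>0$. Put
\[
G=H^{-1},\qquad V=\sum_i \frac{n_i}{b_i^{2}}\,Q_iQ_i^\top,\qquad Y_i=\frac{Q_i^\top HQ_i}{b_i}.
\]
The matrix $V$ is positive definite because $Q$ has rank $r$. By \cite{WZ90} (see also \cite[\S2]{LW17}),
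\begin{equation}\label{ric}
\Rc(g)=\tfrac12\langle HVH\sigma,\sigma\rangle+\sum_i\big(p_i-\tfrac12Y_i\big)g_i .
\end{equation}
Hence the backwards Ricci flow $\partial_\tau g=2\Rc$ is the system
\begin{equation}\label{ode}
G'=-\sum_i \frac{n_i}{b_i^{2}}\,Q_iQ_i^\top,\qquad b_i'=2p_i-Y_i .
\end{equation}
A solution of \eqref{ode} always means one with $G>0$ and $b_i>0$.

The form $F$ is parallel on the base and the fibres are flat and totally geodesic. So O'Neill's formulas \cite[9.28]{Bes87} express the curvature of $g$ as that of the base plus terms quadratic in $F$. Since $|F|^2=\sum_i2n_iY_i/b_i$, we get
\begin{equation}\label{rm}
|\Rm(g)|\le C\sum_i\frac{1+Y_i}{b_i}.
\end{equation}

The system \eqref{ode} makes sense for any real vectors $Q_i$ spanning $\R^r$, including $r=0$. We study it in this generality, which is needed for the limits. It is covariant under linear changes of coordinates in $\R^r$, and invariant under the parabolic rescalings
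\begin{equation}\label{scale}
G^\lambda(\tau)=\lambda G(\lambda\tau),\qquad b^\lambda(\tau)=\lambda^{-1}b(\lambda\tau),\qquad\lambda>0.
\end{equation}

\section{\bf Classification of the ancient solutions}

\subsection{\bf A priori estimates}
For $r=1$, part (i) of the next lemma is in \cite[\S3.2]{LW17}.

\begin{lemma}\label{apriori}
Let $(G,b)$ solve \eqref{ode} on $(0,\infty)$.

\noindent$($i$)$ We have $0\le Y_i\le 2p_i/(n_i+1)$. In particular $p_i\le b_i'\le2p_i$.

\noindent$($ii$)$ The limits $K=\lim_{\tau\to\infty}G\in\Sc$ and $c=\lim_{\tau\to0}b\in[0,\infty)^m$ exist. With $y_i(\tau)=\int_\tau^\infty b_i^{-2}$ we have
\begin{gather}
c_i+p_i\tau\le b_i\le c_i+2p_i\tau,\qquad 1\le 2p_iy_ib_i\le2,\label{bounds}\\
G=K+\sum_in_iy_iQ_iQ_i^\top.\label{Gy}
\end{gather}
\end{lemma}

\begin{proof}
(i) Since $H'=HVH$, we have $(Q_i^\top HQ_i)'=\sum_jn_jb_j^{-2}(Q_j^\top HQ_i)^2\ge n_iY_i^2$. Hence
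\[
Y_i'\ge \frac{Y_i}{b_i}\big((n_i+1)Y_i-2p_i\big).
\]
Suppose $(n_i+1)Y_i>2p_i$ at some time. From then on $Y_i$ increases, and $(1/Y_i)'\le-\epsilon/b_i$ for some $\epsilon>0$. But $b_i'\le2p_i$ gives $\int^\infty b_i^{-1}=\infty$, so $1/Y_i$ would become negative. This is a contradiction.

(ii) The functions $G$ and $b_i$ are monotone, so the limits exist. By (i), $b_i(\tau+\zeta)-b_i(\tau)$ lies between $p_i\zeta$ and $2p_i\zeta$, which gives \eqref{bounds}. Integrating the first equation of \eqref{ode} gives \eqref{Gy}.
\end{proof}

We call $(K,c)$ the {\bf data} of the solution.

\subsection{\bf Uniqueness}
Fix $K\in\Sc$. For $x\in\R^m$ define
\[
G_x=K+\sum_jn_je^{x_j}Q_jQ_j^\top,\qquad \ell_i(x)=n_ie^{x_i}\,Q_i^\top G_x^{-1}Q_i .
\]
In linear algebra the $\ell_i$ are called leverage scores. Sup-norm estimates for them in logarithmic variables also underlie the computation of Lewis weights in \cite{CP15}.

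\begin{lemma}\label{lip}
We have $0\le\ell_i\le1$ and $|\ell_i(x)-\ell_i(\tilde x)|\le\frac12\max_j|x_j-\tilde x_j|$.
\end{lemma}

\begin{proof}
Put $v_i=(n_ie^{x_i})^{1/2}G_x^{-1/2}Q_i$. Then $\ell_i=|v_i|^2$ and $\sum_jv_jv_j^\top\le I$. Evaluating this inequality on $v_i$ gives $\sum_{j\ne i}\langle v_i,v_j\rangle^2\le\ell_i-\ell_i^2$. In particular $\ell_i\le1$. Differentiation gives $\partial_j\ell_i=\delta_{ij}\ell_i-\langle v_i,v_j\rangle^2$. Therefore $\sum_j|\partial_j\ell_i|\le2(\ell_i-\ell_i^2)\le\frac12$.
\end{proof}

\begin{proposition}\label{unique}
Two solutions of \eqref{ode} on $(0,\infty)$ with the same data coincide.
\end{proposition}

\begin{proof}
Set $x_i=\log y_i$, $z_i=y_ib_i$, and $u_i=y_ib_i^2$. By \eqref{ode} and \eqref{Gy},
\begin{equation}\label{xu}
x_i'=-\frac1{u_i},\qquad u_i'=4p_iz_i-1-\frac2{n_i}\ell_i(x),\qquad z_i=(e^{x_i}u_i)^{1/2}.
\end{equation}
Mark the second solution with tildes. Both solutions satisfy \eqref{xu} with the same functions $\ell_i$. By \eqref{bounds}, the number
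\[
\Lambda=\max_j\sup_{\tau>0}|x_j-\tilde x_j|
\]
is finite. If $\Lambda=0$ then $y=\tilde y$, so $b=\tilde b$ and $G=\tilde G$. Suppose then that $\Lambda>0$. After interchanging the solutions if necessary, there is an $i$ for which $\eta=x_i-\tilde x_i$ has supremum $\Lambda$. We fix this $i$ and drop it from $b,y,z,u,c,p$.

If $c>0$, then $\eta$ extends to a $C^1$ function on $[0,\infty)$, and
\[
\eta'(0)=c^{-2}\big(\tilde y(0)^{-1}-y(0)^{-1}\big).
\]
This is positive if $\eta(0)>0$. Hence $\eta(0)<\Lambda$.

Let $\rho=\tau+c/p$, and let a dot denote the derivative in $s=\log\rho$. The variable $s$ ranges over $\R$ if $c=0$, and over a half-line if $c>0$. For $\epsilon>0$ choose a point maximizing $\eta-\epsilon\sqrt{1+s^2}$. As $\epsilon\to0$, the value of $\eta$ at this point tends to $\Lambda$, so the point is interior for small $\epsilon$. We obtain a sequence of points along which
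\begin{equation}\label{omori}
\eta\to\Lambda,\qquad\dot\eta\to0,\qquad\limsup\ddot\eta\le0 .
\end{equation}

By \eqref{bounds} and \eqref{xu}, the ratios $u/\rho$, $\tilde u/\rho$ lie in $[\frac12,2]$, and $u'$, $\tilde u'$ are bounded. Also
\[
\dot\eta=\frac\rho{\tilde u}-\frac\rho u,\qquad
\ddot\eta=\dot\eta+\frac{\rho^2}{u^2}\,u'-\frac{\rho^2}{\tilde u^2}\,\tilde u' .
\]
Thus along our sequence $u/\tilde u\to1$ and $\ddot\eta=(\rho/\tilde u)^2(u'-\tilde u')+o(1)$. The last identity in \eqref{xu} gives $z/\tilde z\to e^{\Lambda/2}$. Using $4p\tilde z\ge2$, $n_i\geq 1$, and Lemma \ref{lip}, we find
\[
u'-\tilde u'=4p\tilde z\Big(\frac z{\tilde z}-1\Big)-\frac2{n_i}\big(\ell_i(x)-\ell_i(\tilde x)\big)
\ge2\big(e^{\Lambda/2}-1\big)-\Lambda-o(1).
\]
Since $2(e^{\Lambda/2}-1)>\Lambda$, it follows that $\liminf\ddot\eta>0$. This contradicts \eqref{omori}.
\end{proof}

\subsection{\bf Existence}

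\begin{lemma}\label{compact}
Suppose the data of a sequence of solutions on $(0,\infty)$ converge to $(K,c)$. Then a subsequence converges locally uniformly to a solution with data $(K,c)$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} and the Arzel\`a-Ascoli theorem, a subsequence of the functions $b$ converges locally uniformly on $[0,\infty)$. The limit has initial value $c$ and satisfies $b_i\ge p_i\tau$. By dominated convergence the $y_i$ converge to the corresponding integrals of the limit. So by \eqref{Gy} the matrices $G$ converge to $K+\sum_in_iy_iQ_iQ_i^\top$. This matrix is positive definite and tends to $K$ as $\tau\to\infty$. The integrated form of \eqref{ode} passes to the limit.
\end{proof}

\begin{theorem}\label{class}
For each $(K,c)\in\Sc\times[0,\infty)^m$ there is exactly one solution of \eqref{ode} on $(0,\infty)$ with data $(K,c)$, and it depends continuously on the data. The maximal solutions of \eqref{ode} that exist for all large $\tau$ are precisely the time translates of those with $\min_ic_i=0$.
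\end{theorem}

\begin{proof}
Let $\mathcal A$ be the set of initial values $(G(0),b(0))$ whose solution exists on $[0,\infty)$ and has $K>0$. We claim that $\mathcal A$ is open and nonempty. Consider
\[
N=G-\sum_i\frac{n_i}{p_ib_i}Q_iQ_i^\top .
\]
Wherever $N>0$ we have $G>\frac{n_i}{p_ib_i}Q_iQ_i^\top$. This gives $Y_i<p_i/n_i$, so $b_i'>p_i$ and
\[
N'=\sum_i\frac{n_i}{b_i^2}\Big(\frac{b_i'}{p_i}-1\Big)Q_iQ_i^\top\ge0 .
\]
Hence if $N(\tau_1)>0$, then for later times $N(\tau_1)\le G\le G(\tau_1)$, and $b_i$ increases at most linearly. The solution therefore exists for all later times, and $K\ge N(\tau_1)>0$. Conversely, if $K>0$ then $N\to K$, so $N$ is eventually positive. Thus $\mathcal A$ consists of the initial values whose solution reaches the nonempty open set $\{N>0\}$. This proves the claim.

Consider the map $\Psi(G(0),b(0))=(K,b(0))$ from $\mathcal A$ to the interior of $\Sc\times[0,\infty)^m$. It is continuous by \eqref{Gy} and dominated convergence, and injective by Proposition \ref{unique}. Its domain and target are open in the same Euclidean space, so its image is open by invariance of domain.

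A solution on $(0,\infty)$ with all $c_i>0$ extends through $\tau=0$, because by \eqref{Gy} $G$ then has a positive definite limit there. Together with Lemma \ref{compact}, this shows that the image of $\Psi$ is closed in the target. The target is connected, so $\Psi$ is onto. Lemma \ref{compact} now provides solutions for boundary data as well. Uniqueness is Proposition \ref{unique}, and continuity follows from uniqueness and Lemma \ref{compact}.

Finally, let a maximal solution be defined on $(\tau_*,\infty)$. Lemma \ref{apriori} applies on every half-line in this interval, so $b_i'\ge p_i$ and $\tau_*$ is finite. Translate $\tau_*$ to $0$. As just observed, maximality forces some $c_i$ to vanish. Conversely, a solution with some $c_i=0$ cannot be extended.
\end{proof}

This proves the assertions of Main Theorem A that precede (a)--(c).

\begin{corollary}\label{einstein}
For any vectors $Q_i$ spanning $\R^r$ the equations
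\begin{equation}\label{EE}
H=HVH,\qquad b_i=2p_i-Y_i
\end{equation}
have exactly one positive solution $(H_Q,\beta_Q)$. The solution of \eqref{ode} with data $(0,0)$ is $H=\tau H_Q$, $b=\tau\beta_Q$. In particular, $P_Q$ has exactly one connection-type Einstein metric up to scale.
\end{corollary}

\begin{proof}
The rescaling \eqref{scale} replaces the data $(K,c)$ by $(\lambda K,c/\lambda)$. So the solution with data $(0,0)$ is fixed by all rescalings, which means that $H$ and $b$ are proportional to $\tau$. Conversely, any such solution has data $(0,0)$, and these solutions correspond exactly to solutions of \eqref{EE}. By \eqref{ric}, the equations \eqref{EE} say that $\Rc=\frac12g$. Any connection-type Einstein metric has positive Einstein constant because $HVH>0$, so it can be scaled to satisfy them.
\end{proof}

We call this metric, normalized by $\Rc=\frac12g$, the {\bf Wang-Ziller metric}. Its existence, and its uniqueness for $r=1$, are due to \cite{WZ90}. We do not know of an earlier proof of uniqueness for $r>1$.

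\section{\bf Limits and curvature properties of the ancient solutions}

In this section $g(\tau)=g_{K,c}(\tau)$ with $\min_ic_i=0$. The integrals associated with the rescaled solution \eqref{scale} are $y_i^\lambda(\tau)=\lambda y_i(\lambda\tau)$.

\subsection{\bf Backwards limits}
Let $Z$ be a matrix whose columns form an orthonormal basis of $\ker K$, and let $\bar Q=Z^\top Q$. The columns of $\bar Q$ are the images of the $Q_i$ in $\R^r/\im K\cong\ker K$, and they span this space. Let $T_K$ be the closure of $\exp(\im K)$ in $T^r$.

\begin{theorem}\label{back}
As $\tau\to\infty$,
\begin{equation}\label{backlim}
\tau^{-1}H(\tau)\to ZH_{\bar Q}Z^\top,\qquad\tau^{-1}b(\tau)\to\beta_{\bar Q}.
\end{equation}
The spaces $(P_Q,\tau^{-1}g(\tau))$ converge in the Gromov-Hausdorff sense to $P_Q/T_K$, with a connection-type metric whose base scalings are $\beta_{\bar Q}$. If $\im K$ is rational, this is the Wang-Ziller metric of $P_Q/T_K$. If $K=0$, the convergence is smooth.
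\end{theorem}

\begin{proof}
Take any sequence $\lambda\to\infty$. As in Lemma \ref{compact}, along a subsequence $b^\lambda\to\bar b$ with $p_i\tau\le\bar b_i\le2p_i\tau$, and $y_i^\lambda\to\bar y_i=\int_\tau^\infty\bar b_i^{-2}$. Then
\[
A^\lambda=\sum_in_iy_i^\lambda Q_iQ_i^\top\ \longrightarrow\ A=\sum_in_i\bar y_iQ_iQ_i^\top>0 .
\]
Block inversion with respect to $\im K\oplus\ker K$ gives
\[
(G^\lambda)^{-1}=(\lambda K+A^\lambda)^{-1}\ \longrightarrow\ Z(Z^\top AZ)^{-1}Z^\top .
\]
Passing to the limit in the integrated equation for $b^\lambda$, we see that $(Z^\top AZ,\bar b)$ solves \eqref{ode} for the matrix $\bar Q$, with data $(0,0)$. By Corollary \ref{einstein} it does not depend on the subsequence. Evaluating at $\tau=1$ gives \eqref{backlim}.

For each $\epsilon>0$, the image under $\exp$ of some bounded subset of $\im K$ is $\epsilon$-dense in $T_K$. Since $\tau^{-1}H$ is bounded and tends to zero on $\im K$, the diameter of the $T_K$-orbits tends to zero. The fibre metric of the Riemannian quotient $P_Q/T_K$ is the inverse of the restriction of $\tau G(\tau)$ to $\operatorname{Lie}(T_K)^\perp\subset\ker K$. This restriction converges to that of $A(1)$, which is positive definite. So the quotient metrics converge smoothly. If $\im K$ is rational, then $\operatorname{Lie}(T_K)^\perp=\ker K$ and the limit is $(H_{\bar Q},\beta_{\bar Q})$.
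\end{proof}

\begin{remark}\label{irr}
Take $M_1=M_2=\mathbb{CP}^1$, $p_i=2$, and $Q=I$. The $g_{K,c}$ are then left-invariant metrics on ${\rm SU}(2)\times{\rm SU}(2)$. Let $\ker K$ be spanned by a unit vector $(q_1,q_2)$ of irrational slope. Then $T_K=T^2$, and the Gromov-Hausdorff limit is $(S^2\times S^2,\beta_1g_1+\beta_2g_2)$, where $\beta_i=4-q_i^2H_{\bar Q}/\beta_i$. Since $q_1^2\ne q_2^2$, we have $\beta_1\ne\beta_2$, so the limit is not Einstein.

The Ricci eigenvalues of this limit are $2/\beta_i>\frac12$, whereas the four horizontal Ricci eigenvalues of $\tau^{-1}g(\tau)$ tend to $\frac12$. So the local smooth limit is not the product of the Gromov-Hausdorff limit and a flat factor. Such a splitting is stated in \cite[Theorem B(ii)]{KP26}. The example shows that it can fail when the collapsing directions are irrational.
\end{remark}

\subsection{\bf Forward limits}
Let $\theta=\{i:c_i=0\}$. The span $\tf_\theta$ of $\{Q_i\}_{i\in\theta}$ is the Lie algebra of a subtorus $T_\theta$. Let $P_\theta$ be the $T_\theta$-bundle over $M_\theta=\prod_{i\in\theta}M_i$ with a connection $\sigma_\theta$ of curvature $\sum_{i\in\theta}Q_i\omega_i$.

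\begin{theorem}\label{forward}
As $\tau\to0$, for any base point, $(P_Q,\tau^{-1}g(\tau))$ converges in the pointed Cheeger-Gromov sense to the product of the Wang-Ziller metric on $P_\theta$ and a Euclidean space.
\end{theorem}

\begin{proof}
Take any sequence $\lambda\to0$. Along a subsequence, $b_i^\lambda$ and $y_i^\lambda$ converge as before for $i\in\theta$. For $j\notin\theta$ the function $y_j$ is bounded, so $y_j^\lambda\to0$. Therefore
\[
G^\lambda=A^\lambda+R^\lambda,\qquad A^\lambda=\sum_{i\in\theta}n_iy_i^\lambda Q_iQ_i^\top,\qquad 0\le R^\lambda\to0 .
\]
Write matrices in blocks with respect to $\tf_\theta\oplus\tf_\theta^\perp$. The restriction of $(G^\lambda)^{-1}$ to $\tf_\theta$ is the inverse of the Schur complement
\[
A^\lambda_{11}+\big(R^\lambda_{11}-R^\lambda_{12}(R^\lambda_{22})^{-1}R^\lambda_{21}\big).
\]
The term in parentheses lies between $0$ and $R^\lambda_{11}$, so it tends to zero. Hence the limit of $(A^\lambda_{11},(b_i^\lambda)_{i\in\theta})$ solves \eqref{ode} for the vectors $\{Q_i\}_{i\in\theta}$ in $\tf_\theta$, with data $(0,0)$. By Corollary \ref{einstein}, $\tau^{-1}H|_{\tf_\theta}$ and $(\tau^{-1}b_i)_{i\in\theta}$ converge to the coefficients of the Wang-Ziller metric of $P_\theta$.

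Let $U$ be a coordinate ball in $\prod_{j\notin\theta}M_j$ centred at the projection of the base point. On $U$ choose primitives $\alpha_j$ of the $\omega_j$, $j\notin\theta$, vanishing at the centre. Fano manifolds are simply connected, so over $M_\theta\times U$ we may identify $P_Q$ with $(P_\theta\times_{T_\theta}T^r)\times U$ and $\sigma$ with $\sigma_\theta+\sum_{j\notin\theta}Q_j\alpha_j$. Let $W_\tau$ be the $H(\tau)$-orthogonal complement of $\tf_\theta$. The local diffeomorphism
\[
P_\theta\times W_\tau\times U\to P_Q,\qquad(x,v,u)\mapsto([x,\exp v],u),
\]
pulls $\sigma$ back to $\sigma_\theta+dv+\sum_{j\notin\theta}Q_j\alpha_j$.

Use $H(\tau)$-orthonormal coordinates on $W_\tau$, and substitute $v=\sqrt\tau\,\hat v$, $u=\sqrt\tau\,\hat u$. On bounded sets of $\hat u$ the forms $\alpha_j$ are $O(\tau)$ with all derivatives. Also $H$ is bounded as $\tau\to0$, and $b_j\to c_j>0$. So the pullback of $\tau^{-1}g(\tau)$ converges locally smoothly to the stated product.

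It remains to check that these maps are injective on bounded sets of $(\hat v,\hat u)$ for small $\tau$. The $H$-norm of $v\in W_\tau$ is the norm of its image in $\R^r/\tf_\theta$ for the quotient metric $G_{22}^{-1}$. By \eqref{Gy}, $G_{22}$ is bounded as $\tau\to0$. So this image is $O(\sqrt\tau)$, and injectivity follows.
\end{proof}

\begin{remark}
Up to scale, the noncollapsed solutions other than the Einstein one are parametrized by the boundary of the simplex $\{c_i\ge0,\ \sum c_i=1\}$. The forward limit is determined by the open face containing $c$. For $m=3$ there are three one-parameter families with $|\theta|=1$, separated by three solutions with $|\theta|=2$.
\end{remark}

\subsection{\bf Curvature and collapsing}

\begin{theorem}\label{curv}
We have $\Rc(g(\tau))>0$ and $\tau|\Rm|\le C$ on $(0,\infty)$, and the curvature blows up as $\tau\to0$. The solution is $\kappa$-noncollapsed at all scales for some $\kappa>0$ if and only if $K=0$.
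\end{theorem}

\begin{proof}
Lemma \ref{apriori} and \eqref{ric} show that $\Rc>0$ and that the scalar curvature satisfies $R\ge\sum_in_ip_i/b_i$. This blows up as $\tau\to0$. Lemma \ref{apriori} and \eqref{rm} give $\tau|\Rm|\le C$.

If $K\ne0$, then by \eqref{backlim} the volume of $\tau^{-1}g(\tau)$ tends to zero while its curvature stays bounded. So the solution is collapsed.

Let $K=0$. For $\tau\ge1$ the metrics $\tau^{-1}g(\tau)$ form a precompact family by Theorem \ref{back}, and their scalar curvatures have a positive lower bound. Hence the balls of radius $\varrho$ on which $|\Rm|\le\varrho^{-2}$ have bounded radii, and their volume ratios are bounded below. For $\tau\le1$ the scalar curvature of $g(\tau)$ has a positive lower bound, which again bounds these radii. Perelman's no local collapsing theorem \cite[\S4]{Pe02} on this finite time interval completes the proof.
\end{proof}

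Main Theorem A is now proved.

\begin{remark}
If $M_i=\mathbb{CP}^{n_i}$ with all $n_i\ge2$, then $\prod{\rm SU}(n_i+1)$ acts transitively on $P_Q$. Its isotropy group contains $\prod{\rm SU}(n_i)$, so by Schur's lemma every invariant metric is of the form \eqref{ansatz}. In this case Main Theorem A classifies all invariant ancient solutions.
\end{remark}

\section{\bf Ancient solutions over arbitrary shrinking solitons}

\subsection{\bf The setting}\label{setting}
Let $P$ be a closed connected manifold. Let $\xi_1,\dots,\xi_r$, with $1\le r\le\dim P-2$, be commuting vector fields on $P$ that are pointwise linearly independent and are Killing for some metric. Their flows generate a dense subgroup of a torus $T$ acting on $P$. The main example is a principal $T^r$-bundle.

Locally $P$ is a product $U\times U'$ with $U'\subset\R^r$ and $\xi_\alpha=\partial/\partial x^\alpha$. A covariant tensor is {\bf basic} if in each such chart it is pulled back from $U$. Differential operators on basic tensors are computed on $U$. A {\bf connection} is a $T$-invariant $\R^r$-valued $1$-form $\sigma$ with $\sigma^\beta(\xi_\alpha)=\delta^\beta_\alpha$. Its curvature $F=d\sigma$ is basic. Every $T$-invariant metric is uniquely of the form $g+\langle H\sigma,\sigma\rangle$ with $g$ and $H$ basic.

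Assume that $P$ has a {\bf transverse shrinking soliton}: a basic pair $(\bar g,f)$, with $\bar g$ a Riemannian metric on each $U$, such that $\Rc(\bar g)+\bar\nabla^2f=\frac12\bar g$. Put
\[
\Delta_f=\bar\Delta-\bar\nabla_{\bar\nabla f},\qquad\delta_f=\bar\delta+\iota_{\bar\nabla f},\qquad L=\Delta_f+2\Rm(\bar g),
\]
where $L$ acts on basic symmetric $2$-tensors.

The usual linear theory is available for basic tensors. Indeed, they are the $T$-invariant sections of tensor bundles built from $TP/\operatorname{span}\{\xi_\alpha\}$. These bundles carry the local pullbacks of the Levi-Civita connection of $\bar g$. Fix a connection $\sigma_1$ and give $P$ the metric $\bar g+|\sigma_1|^2$. The resulting $f$-weighted connection Laplacian on $P$ is elliptic, is self-adjoint in $L^2(e^{-f}dv)$, and commutes with $T$. On invariant sections it equals $\Delta_f$, because the leaves spanned by the $\xi_\alpha$ are totally geodesic. So the spectral theorem and the Schauder estimates hold for basic tensors by restriction.

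By the Bochner formula and the soliton equation,
\begin{equation}\label{bochner}
\delta_fd+d\delta_f=\tfrac12-\Delta_f\qquad\text{on basic $1$-forms.}
\end{equation}
This operator is invertible, so we can solve $(\delta_fd+d\delta_f)a=-\delta_fd\sigma_1$. Applying $\delta_f$ shows that $\Delta_f\delta_fa=0$, so $\delta_fa$ is constant. Hence $\sigma_0=\sigma_1+a$ is a connection whose curvature $F_0$ satisfies $\delta_fF_0=0$.

Let $\Uc$ be the span of the basic eigentensors of $L$ that have positive eigenvalue and satisfy $\dv_f=0$. This space is finite-dimensional. It is orthogonal to the infinitesimal diffeomorphisms $\mathcal L_X\bar g$ with $X$ basic. By the standard soliton identities it contains $\Rc(\bar g)$, which is nonzero at a maximum point of $f$.

Fix $\gamma\in(0,1)$ smaller than every positive eigenvalue of $L$.

\begin{theorem}\label{general}
For each positive definite matrix $H_\infty$ there is an $\epsilon>0$, locally uniform in $H_\infty$, with the following property. For every $\tau_0\ge1/\epsilon$ and $k_0\in\Uc$ with $|k_0|\le\epsilon$, there is a $T$-invariant ancient solution $\bg(\tau)$, $\tau\ge\tau_0$, on $P$. It depends continuously on $(H_\infty,k_0)$ and satisfies:

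\noindent$($i$)$ There are $T$-equivariant diffeomorphisms $\varphi_\tau$, with $\varphi_{\tau_0}={\rm id}$, such that $\varphi_\tau^*\bg(\tau)=\tau g+\langle H\sigma,\sigma\rangle$ and
\[
(g,H,\sigma)=(\bar g,H_\infty,\sigma_0)+O(\tau^{-\gamma})\quad\text{in every }C^j .
\]

\noindent$($ii$)$ The orthogonal projection of $g(\tau_0)-\bar g$ to $\Uc$ is $k_0$.

\noindent$($iii$)$ The solution is of type I and is not $\kappa$-noncollapsed for any $\kappa>0$.

\noindent$($iv$)$ If $f$ is constant and $b_1(P)=0$, then $\Rc(\bg(\tau))>0$ for large $\tau$.
\end{theorem}

By (i) and (ii), the solution determines $H_\infty$ and $k_0$. For a principal bundle over $B$ we have $\dim\Uc=d$, and (i) implies Gromov-Hausdorff convergence of $\tau^{-1}\bg(\tau)$ to $(B,\bar g)$. So Main Theorem B follows from Theorem \ref{general}.

\subsection{\bf The rescaled equations}
Consider an invariant metric $g+\langle H\sigma,\sigma\rangle$. Let $\{e_a\}$ be $g$-orthonormal, with summation over repeated indices, and put
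\[
\phi=\tfrac12\log\det H,\qquad S=HF_{ab}F_{ab}^\top H .
\]
The Hessian of $\phi$ on $P$ has vertical, mixed, and horizontal components
\begin{equation}\label{hess}
\tfrac12\langle\nabla H,\nabla\phi\rangle,\qquad-\tfrac12HF(\cdot,\nabla\phi),\qquad\nabla^2\phi .
\end{equation}
By the local curvature formulas in \cite[\S4]{Lo10}, the corresponding components of $\Rc+\operatorname{Hess}\phi$ are
\begin{equation}\label{lott}
\begin{gathered}
-\tfrac12\Delta H+\tfrac12(\nabla_aH)H^{-1}\nabla_aH+\tfrac14S,\qquad\qquad\tfrac12\delta(HF),\\
\Rc(g)-\tfrac14\tr(H^{-1}dH\otimes H^{-1}dH)-\tfrac12F(\cdot,e_a)^\top HF(\cdot,e_a).
\end{gathered}
\end{equation}

Put $s=-\log\tau$ and $s_0=-\log\tau_0$. Let $X$ be a basic vector field on the local quotients, and $\psi$ a basic $\R^r$-valued function, both depending on $s$. Suppose that
\begin{equation}\label{pde}
\begin{aligned}
\partial_sg&=g-2\Rc(g)+\mathcal L_Xg+\tfrac12\tr(H^{-1}dH\otimes H^{-1}dH)\\
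&\qquad+e^sF(\cdot,e_a)^\top HF(\cdot,e_a),\\
\partial_sH&=\Delta H+XH-(\nabla_aH)H^{-1}\nabla_aH-\tfrac12e^sS,\\
\partial_s\sigma&=-H^{-1}\delta(HF)+\iota_XF+d\psi .
\end{aligned}
\end{equation}
By \eqref{lott}, the metrics $\hat\bg=\tau g+\langle H\sigma,\sigma\rangle$ then satisfy $\partial_t\hat\bg=-2\Rc(\hat\bg)+\mathcal L_\Xi\hat\bg$, where
\[
\Xi=-\operatorname{grad}_{\hat\bg}\phi+\tau^{-1}\Big(X^{\rm hor}+\sum_\alpha\psi^\alpha\xi_\alpha\Big).
\]
This vector field is $T$-invariant and $P$ is compact. Integrating it from time $\tau_0$ gives equivariant diffeomorphisms that transform $\hat\bg$ into a Ricci flow on the same time interval. So it suffices to solve \eqref{pde} for $s\le s_0$.

Write $g=\bar g+k$, $H=H_\infty+\eta$, $\sigma=\sigma_0+a$, and $w=(k,\eta,a)$. We choose the DeTurck-type gauge
\[
X^l=g^{ij}(\Gamma^l_{ij}-\bar\Gamma^l_{ij})-\bar\nabla^lf,\qquad\psi=g^{ij}\bar\nabla_ia_j-a(\bar\nabla f).
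\]
Then \eqref{pde} takes the form
\begin{equation}\label{quasi}
\partial_sw=g^{ij}\bar\nabla_i\bar\nabla_jw+\mathcal B(e^s,w,\bar\nabla w),
\end{equation}
with $\mathcal B$ smooth for small $w$. For $k$ this is DeTurck's computation. For $\eta$ it is immediate. For $a$, the term $d\psi$ cancels the second-order term $-g^{ij}\bar\nabla_i\bar\nabla_la_j$ of $-\delta\,da$, up to lower order. Moreover $\mathcal B(0,0,0)=0$, by the soliton equation and $\delta_fF_0=0$.

We next linearize at $w=0$, omitting the terms with a factor $e^s$. The DeTurck part of the first equation contributes the Lichnerowicz Laplacian. So the linearized right-hand side of that equation is
\[
k+\big(\bar\Delta k+2\Rm(k)-\Rc\circ k-k\circ\Rc\big)-\big(\bar\nabla_{\bar\nabla f}k+\bar\nabla^2f\circ k+k\circ\bar\nabla^2f\big),
\]
which equals $Lk$ by the soliton equation. The second equation linearizes to $\Delta_f\eta$. In the third, the part depending on $a$ is $-(\delta_fd+d\delta_f)a$. Using \eqref{bochner}, we obtain
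\begin{equation}\label{split}
\partial_sw=\mathcal Dw+\mathcal N(w)+e^s\mathcal E(w),
\end{equation}
where
\[
\mathcal Dw=\big(Lk,\ \Delta_f\eta,\ (\Delta_f-\tfrac12)a+D_1k+D_2\eta\big).
\]
Here $D_1$ and $D_2$ are first-order linear operators. The term $\mathcal N$ is a smooth function of $(w,\bar\nabla w,\bar\nabla^2w)$ vanishing to second order at $0$, and $\mathcal E$ is a smooth function of $(w,\bar\nabla w)$.

\subsection{\bf Proof of Theorem \ref{general}}
We use the weighted norms $\|\cdot\|_{j,\nu}$ defined in the appendix. Let $\Pi$ be the projection onto the positive eigenspaces of $L$, so that $\Uc\subset\im\Pi$.

\smallskip
(i) and (ii). The operators $\Delta_f$ and $\Delta_f-\frac12$ have no positive spectrum. Apply Lemma \ref{linear} with $\nu=\gamma$, first to $k$ and $\eta$ and then to $a$. It shows that the problem
\[
\partial_sw=\mathcal Dw+\Phi,\qquad\Pi k(s_0)=k_0,
\]
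has a unique solution $w=\mathcal G(k_0,\Phi)$ of finite norm. It satisfies $\|w\|_{2,\gamma}\le C(|k_0|+\|\Phi\|_{0,\gamma})$, with $C$ independent of $s_0$.

Let $\varrho>0$ be small. Since $0<\gamma<1$, on the ball $\|w\|_{2,\gamma}\le\varrho$ the map $\Phi(w)=\mathcal N(w)+e^s\mathcal E(w)$ satisfies
\begin{gather*}
\|\Phi(w)\|_{0,\gamma}\le C(\varrho^2+e^{s_0}),\\
\|\Phi(w)-\Phi(\tilde w)\|_{0,\gamma}\le C(\varrho+e^{s_0})\|w-\tilde w\|_{2,\gamma}.
\end{gather*}
Choose first $\varrho$ and then $\epsilon$ small. For $e^{s_0}\le\epsilon$ and $|k_0|\le\epsilon$, the map $w\mapsto\mathcal G(k_0,\Phi(w))$ is then a contraction of this ball.

Its fixed point solves \eqref{split}. All coefficients depend smoothly on $H_\infty$, so the constants are locally uniform and the fixed point is continuous in $(H_\infty,k_0)$. Repeated interior Schauder estimates for \eqref{quasi} show that $w$ is smooth and is $O(e^{\gamma s})$ in every $C^j$. This proves (i). Part (ii) holds because $\Pi k(s_0)=k_0$.

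\smallskip
(iii). In a product chart write $\sigma=dx+A$, and set $\hat x=\tau^{-1/2}x$. Then
\[
\tau^{-1}\hat\bg=g+\big\langle H(d\hat x+\tau^{-1/2}A),\,d\hat x+\tau^{-1/2}A\big\rangle .
\]
The coefficients do not depend on $\hat x$, and they converge smoothly to those of the product of $\bar g$ and a flat metric. So $\tau^{-1}\hat\bg$ has bounded curvature. Its volume is $O(\tau^{-r/2})$, so the solution is collapsed.

\smallskip
(iv). Let $S_0$ be the value of $S$ at $w=0$, and put $\eta_1=-\frac12(1-\bar\Delta)^{-1}S_0$. For $0\ne v\in\R^r$ the function $v^\top S_0v$ is nonnegative. If it vanished identically, the $1$-form $\langle H_\infty v,\sigma_0\rangle$ would be closed. This form has no zeros, since it is a positive constant on $\sum v^\alpha\xi_\alpha$. So it is not exact, contrary to $b_1(P)=0$. By the strong maximum principle, $\eta_1$ is therefore negative definite everywhere.

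By the second equation of \eqref{pde}, $\zeta=\eta-e^s\eta_1$ satisfies
\[
(\partial_s-\bar\Delta)\zeta=(g^{ij}-\bar g^{ij})\bar\nabla_i\bar\nabla_j\eta-(\nabla_a\eta)H^{-1}\nabla_a\eta-\tfrac12e^s(S-S_0).
\]
Suppose $\|\eta\|_{2,\nu}<\infty$ for some $\nu\in[\gamma,1]$. Then the right-hand side has finite $\|\cdot\|_{0,\nu+\gamma}$ norm. The existence part of Lemma \ref{linear} with weight $\nu+\gamma$, and its uniqueness part with weight $\gamma$, give $\|\zeta\|_{2,\nu+\gamma}<\infty$. We may thus replace $\nu$ by $\min\{1,\nu+\gamma\}$. After finitely many steps we get $\eta=e^s\eta_1+O(e^{(1+\gamma)s})$ in $C^2$.

Now apply \eqref{hess} and \eqref{lott} to $\tau^{-1}\hat\bg=g+e^s\langle H\sigma,\sigma\rangle$. The matrix $\Rc(\xi_\alpha,\xi_\beta)$ equals
\[
e^{2s}\big(-\tfrac12\bar\Delta\eta_1+\tfrac14S_0+o(1)\big)=e^{2s}\big(-\tfrac12\eta_1+o(1)\big).
\]
Since $\bar\delta F_0=0$, we have $\Rc(\xi_\alpha,e_a)=o(e^s)$. So in an orthonormal frame, the vertical block of $\Rc$ is bounded below by a positive multiple of $e^s$, the mixed block is $o(e^{s/2})$, and the horizontal block is $\frac12I+o(1)$. Such a matrix is positive definite for $s$ sufficiently negative. \qed

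\begin{remark}
If $B$ is Fano KE, each harmonic real $(1,1)$-form yields a divergence-free symmetric tensor with $Lk=k$ \cite{CHI04}. Hence $d\ge b_2(B)$. On $P_Q$, the solutions with $k_0$ outside the span of the $g_i$ are not of the form \eqref{ansatz}.
\end{remark}

\begin{remark}
Every toric Fano manifold admits a K\"ahler-Ricci soliton \cite{WZh04}. So all principal torus bundles over toric Fano manifolds carry ancient solutions. Theorem \ref{general} also applies to the Reeb field of any closed shrinking Sasaki-Ricci soliton, regular or not, such as the toric ones of \cite{FOW09}. The existence of invariant metrics of positive Ricci curvature on the principal bundles in (iv) is known \cite{GPT98}. Part (iv) shows that such metrics can be found along an ancient flow.
\end{remark}

\section{\bf Appendix: A linear estimate on a half-infinite time interval}

We keep the notation of \S\ref{setting}. For time-dependent basic tensors on $(-\infty,s_0]$, for $j\in\{0,2\}$, and for $\nu>0$, set
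\[
\|u\|_{j,\nu}=\sup_{s\le s_0}e^{-\nu(s-s_0)}\|u\|_{C^{j,1/2}(P\times[s-1,s])},
\]
where $C^{j,1/2}$ is the parabolic H\"older norm. The following lemma is standard (compare \cite{CM22}).

\begin{lemma}\label{linear}
Let $A=\Delta_f+A_0$ act on basic tensors, where $A_0$ is a smooth invariant symmetric endomorphism. Suppose $\nu$ is not an eigenvalue of $A$, and let $\Pi_\nu$ be the projection onto the eigenspaces with eigenvalue greater than $\nu$. If $\|\Phi\|_{0,\nu}<\infty$ and $u_0\in\im\Pi_\nu$, there is a unique $u$ with
\[
\|u\|_{2,\nu}<\infty,\qquad\partial_su=Au+\Phi,\qquad\Pi_\nu u(s_0)=u_0 .
\]
It satisfies $\|u\|_{2,\nu}\le C(|u_0|+\|\Phi\|_{0,\nu})$, with $C$ independent of $s_0$.
\end{lemma}

\begin{proof}
The space $\im\Pi_\nu$ is finite-dimensional, so $e^{sA}$ is defined on it for all real $s$. Put
\begin{align*}
u(s)=e^{(s-s_0)A}u_0&-\int_s^{s_0}e^{(s-s')A}\,\Pi_\nu\Phi(s')\,ds'\\
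&+\int_{-\infty}^se^{(s-s')A}(1-\Pi_\nu)\Phi(s')\,ds' .
\end{align*}
Since $\nu$ has positive distance from the spectrum,
\[
\|u(s)\|_{L^2}\le Ce^{\nu(s-s_0)}\big(|u_0|+\|\Phi\|_{0,\nu}\big).
\]
The tensor $u$ is a weak solution with $\Pi_\nu u(s_0)=u_0$. The interior Schauder estimate
\[
\|u\|_{C^{2,1/2}(P\times[s-1,s])}\le C\big(\|u\|_{L^2(P\times[s-2,s])}+\|\Phi\|_{C^{0,1/2}(P\times[s-2,s])}\big)
\]
then gives the stated bound.

For uniqueness, expand the difference of two solutions in eigentensors. Each component is a multiple of $e^{\lambda s}$, where $\lambda$ is the eigenvalue. It vanishes by the condition at $s_0$ if $\lambda>\nu$, and by the decay as $s\to-\infty$ if $\lambda<\nu$.
\end{proof}

\end{document}
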